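\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\def\Tbar{\overline{T}}
\def\dist{\operatorname{dist}}
\def\supp{\operatorname{supp}}
\def\Lip{\operatorname{Lip}}
\def\eps{\varepsilon}
\def\kap{\varkappa}
\def\e{\mathbf{e}}
\def\R{\mathbb{R}}

\begin{document}

\title[A short proof of the Collapse Lemma]
{Reflectionless measures:\\ A short proof of the Collapse Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Collapse Lemma of Jaye and Nazarov says that a reflectionless measure for a Calder\'{o}n-Zygmund operator has no mass in a region where its potential keeps pointing in one direction. We prove it with one test function and an induction on one parameter. The argument needs information at a single truncation scale only. In this form, the lemma yields a pointwise inequality from which the non-degeneracy and porosity of reflectionless measures follow in a few lines.
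\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq 2$ and $0<s<d$, and let $T$ be the operator of convolution with an odd $s$-dimensional Calder\'{o}n-Zygmund kernel in $\R^d$, of smoothness $\alpha\in(0,1]$. Informally, a measure $\mu$ is reflectionless if its potential $T\mu$ takes only one value on $\supp(\mu)$. Subtracting this value leads to the modified potential $\Tbar_{\mu}(1)$, and to its regularizations $\Tbar_{\mu,\delta}(1)$ at the scales $\delta>0$. The definitions are recalled in Sections \ref{primer} and \ref{refl}.

Jaye and Nazarov \cite{JN1} built the general theory of these measures upon a result that they named the \textit{Collapse Lemma}. The purpose of this paper is to give a simpler proof of that result and of its consequences.

\subsection{The results}
Let $\mu$ be a non-zero reflectionless measure with $\mu(B(x,r))\leq \Lambda r^s$ for all balls. Let $\e$ be a unit vector, and let $\eps\in(0,\tfrac12)$. The main result is Proposition \ref{collem}:\medskip

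\textbf{(Collapse)} If the points at which $\Re[\e\cdot\Tbar_{\mu,\delta}(1)]>\eps$ for all $\delta\in(0,r)$ form a $c\eps^{\beta}r$-dense set in $B(x_0,2r)$, then $\mu(B(x_0,r))=0$.\medskip

Here $\beta$ can be any number greater than $1+\tfrac1\alpha$. This range contains all the exponents provided by the proof in \cite{JN1}, which requires $\beta\geq\tfrac2\alpha$ and $\beta>2$. Unlike \cite{JN1}, we do not assume that the kernel is homogeneous. We also recover the two principal applications.\medskip

\textbf{1. (Non-degeneracy)} If $|\Tbar_{\mu}(1)(x)|>\eps$ at a point $x$ at distance $r$ from $\supp(\mu)$, then $\mu(B(x,C(\eps)r))\geq c(\eps)r^s$.\medskip

\textbf{2. (Porosity)} A ball of radius $r$ over which the Lebesgue average of $|\Tbar_{\mu}(1)|$ exceeds $\eps$ contains a $\mu$-null ball of radius $c(\eps)r$.

\subsection{The proof}
Two principles underlie the Collapse Lemma, and both are due to Jaye and Nazarov. Since the kernel is odd, a potential with a definite direction forces the mass of a ball to concentrate near its boundary. And where there is little mass, the potential is insensitive to the scale of regularization.

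In \cite{JN1}, the first principle gains a factor $1-c\eps$ in the mass at each application. The second is implemented through a maximal estimate in $L^1$ of Lebesgue measure and Chebyshev's inequality, which produce a new dense set of points that are good at all small scales. A preliminary iteration makes the mass small. A second iteration then tracks four coupled sequences: the radius, the mass, the lower bound for the potential, and the density of the good set.

We work with one scale at a time, and never rebuild a dense set. In its simplest form, the statement that we propagate is
$$
\Re[\e\cdot\Tbar_{\mu,t^3}(1)]\geq t\quad\text{on }B(0,1+t),
$$
with $t$ small. Testing it against an exponential weight shows at once that $\mu(B(0,1+\tfrac34t))\leq Ce^{-c/t}$. This is smaller than any power of $t$, so the trivial supremum bound for the regularized kernel is enough to deduce the same statement with $t/2$ in place of $t$. Hence $\mu(B(0,1))=0$. The details are in Lemma \ref{onescale}.

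Since only one scale is involved, the applications become shorter too. They all come from the pointwise estimates of Lemma \ref{pointwise}. In particular, porosity is obtained by integration, with no covering argument.

Sections \ref{primer} and \ref{refl} contain the definitions and three elementary estimates. These are variants of material in \cite[Sections 3--5]{JN1}, and we prove them so that no result needs to be quoted. The Wiener lemma and the weak convergence results of \cite{JN1} do not depend on the Collapse Lemma, and we do not revisit them.\medskip

Let us close with some comments on earlier work. The Collapse Lemma first appeared in \cite[Proposition 7.1]{JN0}, under the additional assumption that $T$ is bounded in $L^2(\mu)$, and with a proof along the same lines as in \cite{JN1}. We know of no other proof. Its consequences are used in \cite{JN2} to show that the $s$-Riesz transform has no non-zero reflectionless measures of growth $s$ when $s\in(d-1,d)$, and that paper is in turn used in \cite{JNRT}. For the range $s\in(0,1)$, see Prat and Tolsa \cite{PT}. The classification problem for integer $s$ is discussed in Tolsa's survey \cite{Tol}, and recent partial results were obtained by Chen, Liu and Liu \cite{CLL}.

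Testing an equation against an exponential weight and absorbing the error is a classical way to prove decay, familiar from the work of Combes and Thomas \cite{CT} and Agmon \cite{Ag} on eigenfunctions. Iteration over balls that shrink to a fixed ball is a standard device going back to De Giorgi \cite{DG}.

\section{Notation}

Measures are non-negative, locally finite and Borel, and $m_d$ is Lebesgue measure. Balls are open. We write $\Lip_0(\R^d)$ for the space of compactly supported Lipschitz functions. A set $E$ is \textit{$\rho$-dense} in a ball $B$ if for every $x\in B$ there is $x'\in E$ with $|x-x'|\leq\rho$.

Kernels take their values in $\mathbb{C}^{d'}$ for some $d'\geq1$. For $\e,v\in\mathbb{C}^{d'}$, we put $\e\cdot v=\sum_j\e_jv_j$.

Throughout the paper, $\mu$ is a non-zero measure that is \textit{$\Lambda$-nice}, meaning that
\begin{equation}\label{nice}
\mu(B(x,r))\leq\Lambda r^s\quad\text{for all }x\in\R^d\text{ and }r>0.
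\end{equation}
In particular, $\mu$ has no atoms. Positive constants $C$, $c$, $C_j$ depend only on $d$, $s$, $\Lambda$, the kernel parameters $\alpha$ and $\|K\|_*$ defined below, and any arguments that are displayed.

\section{Kernels, bilinear forms and potentials}\label{primer}

A function $K:\R^d\setminus\{0\}\to\mathbb{C}^{d'}$ is an \textit{$s$-dimensional Calder\'{o}n-Zygmund kernel} if it is odd, $|K(x)|\leq|x|^{-s}$, and for some $\alpha\in(0,1]$ and $\|K\|_*<\infty$ the function $\Omega(x)=|x|^{s+\alpha}K(x)$, with $\Omega(0)=0$, satisfies
$$
|\Omega(x)-\Omega(x')|\leq\|K\|_*|x-x'|^{\alpha}\quad\text{for all }x,x'\in\R^d.
$$

\subsection{The kernels $K_\delta$ and $K^\delta$}
For $\delta>0$, split $K$ into a regular part and a local part:
$$
K_\delta(x)=\frac{\Omega(x)}{\max(\delta,|x|)^{s+\alpha}},\qquad K^\delta=K-K_\delta.
$$
Both are odd, and $|K_\delta|\leq\delta^{-s}$. The kernel $K_\delta$ is $K$ times a factor in $[0,1]$, which is non-increasing in $\delta$ and equals $1$ outside $B(0,\delta)$. So, for $0<\delta\leq\Delta$,
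\begin{equation}\label{size}
|K^\delta(x)|\leq\frac{\chi_{B(0,\delta)}(x)}{|x|^s},\qquad
|K_\delta(x)-K_\Delta(x)|\leq\frac{\chi_{B(0,\Delta)}(x)}{\max(\delta,|x|)^s}.
\end{equation}
We also have the usual smoothness estimate
\begin{equation}\label{smooth}
|K_\delta(x)-K_\delta(x')|\leq\frac{C|x-x'|^\alpha}{\max(\delta,|x|)^{s+\alpha}}\quad\text{if }|x|\leq|x'|.
\end{equation}
Indeed, with $a=\max(\delta,|x|)$, $a'=\max(\delta,|x'|)$ and $q=a/a'\leq1$,
$$
a^{s+\alpha}[K_\delta(x)-K_\delta(x')]=q^{s+\alpha}[\Omega(x)-\Omega(x')]+(1-q^{s+\alpha})\Omega(x).
$$
Now use the inequalities $|\Omega(x)|\leq a^\alpha$, $1-q^{s+\alpha}\leq(s+1)(1-q)^\alpha$, and $a(1-q)\leq a'-a\leq|x-x'|$.

Finally, summing (\ref{nice}) over dyadic annuli gives, for all $x$ and $\delta$,
\begin{equation}\label{growth}
\int_{B(x,\delta)}\frac{d\mu(y)}{|x-y|^{s-1}}\leq C\delta,\qquad
\int\frac{d\mu(y)}{\max(\delta,|x-y|)^{s+\alpha}}\leq\frac{C}{\delta^{\alpha}}.
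\end{equation}

\subsection{The bilinear form}
For $f,\varphi\in\Lip_0(\R^d)$, set
$$
\langle T(f\mu),\varphi\rangle_\mu=\frac12\iint K(y-x)\bigl[f(x)\varphi(y)-f(y)\varphi(x)\bigr]\,d\mu(x)\,d\mu(y).
$$
The integral converges absolutely by (\ref{growth}). If $\int f\,d\mu=0$, one defines
$$
\langle T(f\mu),1\rangle_\mu=\lim_{k\to\infty}\langle T(f\mu),\psi_k\rangle_\mu,
$$
where $\psi_k\in\Lip_0(\R^d)$, $0\leq\psi_k\leq1$, and $\psi_k=1$ on $B(0,k)$. To compute the limit, put
\begin{align*}
V_\delta(x)&=\int\bigl[K_\delta(y-x)-K_1(y)\bigr]\,d\mu(y),\\
L_\delta(f)&=\frac12\iint K^\delta(y-x)\bigl[f(x)-f(y)\bigr]\,d\mu(x)\,d\mu(y).
\end{align*}
By (\ref{smooth}), the first integrand is $O((1+|y|)^{-s-\alpha})$, locally uniformly in $x$. Thus both integrals converge absolutely, by (\ref{growth}). If $\int f\,d\mu=0$ and $k$ is large, then splitting $K=K_\delta+K^\delta$ and using that $K_\delta$ is odd and bounded, we get
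$$
\langle T(f\mu),\psi_k\rangle_\mu=\iint\bigl[K_\delta(y-x)-K_1(y)\bigr]f(x)\psi_k(y)\,d\mu(x)\,d\mu(y)+L_\delta(f).
$$
By dominated convergence, $\langle T(f\mu),1\rangle_\mu$ exists and equals
\begin{equation}\label{ell}
\ell(f):=\int V_\delta f\,d\mu+L_\delta(f).
\end{equation}

The linear functional $\ell$ makes sense on all of $\Lip_0(\R^d)$, and it does not depend on $\delta$. Indeed, the kernel $K_\delta-K_\Delta=K^\Delta-K^\delta$ is odd, bounded and compactly supported, so symmetrization gives $\int(V_\delta-V_\Delta)f\,d\mu=L_\Delta(f)-L_\delta(f)$.

\subsection{The potentials}
Fix $\eta\in\Lip_0(\R^d)$ with $\int\eta\,d\mu=1$. Let $G$ be the set of points $x$ for which $\int_{B(x,1)}|x-y|^{-s}d\mu(y)<\infty$. It contains the complement of $\supp(\mu)$. It also contains $m_d$-almost every point, since by Tonelli's theorem
\begin{equation}\label{tonelli}
\int_{B(x_0,r)}\int_{B(x,\rho)}\frac{d\mu(y)}{|x-y|^s}\,dm_d(x)\leq C\rho^{d-s}\mu(B(x_0,r+\rho)).
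\end{equation}

\begin{defn}
The potentials $U_\delta=\Tbar_{\mu,\delta}(1)$ and $U=\Tbar_\mu(1)$ are given by
\begin{align}
U_\delta(x)&=V_\delta(x)-\ell(\eta),&&x\in\R^d,\label{Udelta}\\
U(x)&=U_\delta(x)+\int K^\delta(y-x)\,d\mu(y),&&x\in G.\label{Udef}
\end{align}
\end{defn}

The right hand side of (\ref{Udef}) does not depend on $\delta$. Written out in full, (\ref{Udelta}) reads
$$
U_\delta(x)=\iint\bigl[K_\delta(y-x)-K_\delta(y-z)\bigr]\eta(z)\,d\mu(y)\,d\mu(z)-L_\delta(\eta),
$$
so these are exactly the functions of \cite[Section 3.8]{JN1}, where $L_\delta(f)$ is denoted by $\langle T^\delta(f\mu),1\rangle_\mu$.

\section{Reflectionless measures}\label{refl}

The measure $\mu$ is \textit{reflectionless} if $\langle T(f\mu),1\rangle_\mu=0$ whenever $f\in\Lip_0(\R^d)$ and $\int f\,d\mu=0$. We assume this from now on. The proof of the Collapse Lemma uses only (\ref{nice}) and the following three estimates.

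\begin{lem}\label{three}
There are constants $C_1,C_2\geq1$ such that, for all $x,x'\in\R^d$ and $0<\delta\leq\Delta$,
\begin{align}
|U_\delta(x)-U_\delta(x')|&\leq C_1\Bigl(\frac{|x-x'|}{\delta}\Bigr)^\alpha,\label{point}\\
|U_\delta(x)-U_\Delta(x)|&\leq\frac{\mu(B(x,\Delta))}{\delta^s}.\label{scale}
\end{align}
Moreover, if $f\in\Lip_0(\R^d)$, and $g$ is a Borel function such that $|f(x)-f(y)|\leq g(x)|x-y|$ whenever $|x-y|<\delta$, then
\begin{equation}\label{test}
\Bigl|\int U_\delta f\,d\mu\Bigr|\leq C_2\,\delta\int g\,d\mu.
\end{equation}
\end{lem}

\begin{proof}
By definition,
$$
U_\delta(x)-U_\Delta(x')=\int\bigl[K_\delta(y-x)-K_\Delta(y-x')\bigr]\,d\mu(y).
$$
With $\Delta=\delta$, this gives (\ref{point}), by (\ref{smooth}) and (\ref{growth}). With $x'=x$, it gives (\ref{scale}), by (\ref{size}).

The reflectionless property, applied to $f-\eta\int f\,d\mu$, says that $\ell(f)=\ell(\eta)\int f\,d\mu$. In view of (\ref{ell}) and (\ref{Udelta}), this means that $\int U_\delta f\,d\mu=-L_\delta(f)$. But (\ref{size}) and (\ref{growth}) yield
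\[
|L_\delta(f)|\leq\frac12\int g(x)\int_{B(x,\delta)}\frac{d\mu(y)}{|x-y|^{s-1}}\,d\mu(x)\leq C_2\,\delta\int g\,d\mu.\qedhere
\]
\end{proof}

\section{The Collapse Lemma}\label{colsec}

Given a unit vector $\e\in\mathbb{C}^{d'}$, write $u_\delta=\Re[\e\cdot U_\delta]$, and let
$$
E(\e,\eps,r)=\bigl\{x\in\R^d: u_\delta(x)>\eps\text{ for all }\delta\in(0,r)\bigr\}.
$$
The following statement contains \cite[Proposition 6.1]{JN1}.

\begin{prop}[The Collapse Lemma]\label{collem}
For every $\beta>1+\tfrac1\alpha$, there is a constant $c(\beta)>0$ with the following property. Let $\eps\in(0,\tfrac12)$ and $\kap\leq c(\beta)\eps^\beta$. If $E(\e,\eps,r)$ is $\kap r$-dense in $B(x_0,2r)$, then $\mu(B(x_0,r))=0$.
\end{prop}

We deduce it from a statement about a single scale. The integer $n$ below serves only to improve the exponent. A reader content with $\beta=3+\tfrac1\alpha$ may take $n=1$.

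\begin{lem}\label{onescale}
For every integer $n\geq1$, there is a constant $t_0=t_0(n)\in(0,\tfrac12]$ such that if $t\in(0,t_0]$ and
$$
u_{t^{n+2}r}\geq t^n\quad\text{on }B(x_0,(1+t)r),
$$
then $\mu(B(x_0,r))=0$.
\end{lem}

\begin{proof}
The estimates (\ref{nice}) and (\ref{point})--(\ref{test}) are preserved when $\mu$ and $U_\delta$ are replaced by $r^{-s}\mu(x_0+r\,\cdot)$ and $U_{r\delta}(x_0+r\,\cdot)$. So we may take $x_0=0$ and $r=1$, and the hypothesis becomes
\begin{equation*}\tag{$P_t$}
u_{t^{n+2}}\geq t^n\quad\text{on }B(0,1+t).
\end{equation*}

We first show that $(P_t)$ makes the mass exponentially small. Put $\delta=t^{n+2}$ and $A=1/(6C_2t^2)$, so that $\delta\leq\tfrac t4$ and $A\delta\leq1$. Consider the function
$$
f(x)=\max\bigl(e^{A(1+t-|x|)}-1,\,0\bigr),
$$
which vanishes outside $B(0,1+t)$. Its Lipschitz constant on $B(x,\delta)$ is at most $Ae^{A\delta}e^{A(1+t-|x|)}\leq3A(f(x)+1)$, and is zero if $|x|\geq2$. Thus (\ref{test}) applies with $g=3A(f+\chi_{B(0,2)})$. Since $3AC_2\delta=t^n/2$, we obtain
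$$
t^n\int f\,d\mu\leq\int u_\delta f\,d\mu\leq\frac{t^n}{2}\Bigl[\int f\,d\mu+\mu(B(0,2))\Bigr].
$$
Hence $\int f\,d\mu\leq\mu(B(0,2))\leq2^s\Lambda$. On $B(0,1+\tfrac34t)$ we have $f\geq e^{c/t}-1$, where $c=1/(24C_2)$, and therefore
\begin{equation}\label{decay}
\mu\bigl(B(0,1+\tfrac34t)\bigr)\leq\frac{2^s\Lambda}{e^{c/t}-1}.
\end{equation}

Next, we show that $(P_t)$ implies $(P_{t/2})$. If $x\in B(0,1+\tfrac t2)$, then $B(x,\delta)\subset B(0,1+\tfrac34t)$. So (\ref{scale}) and (\ref{decay}) give
$$
u_{(t/2)^{n+2}}(x)\geq t^n-\Bigl(\frac2t\Bigr)^{(n+2)s}\frac{2^s\Lambda}{e^{c/t}-1}.
$$
The subtracted term tends to zero faster than any power of $t$. Choose $t_0\leq\tfrac12$ so that it is at most $t^n/2$ for all $t\in(0,t_0]$. Then the right hand side is at least $(t/2)^n$, which is $(P_{t/2})$.

By induction, (\ref{decay}) holds with $2^{-j}t$ in place of $t$ for every $j\geq0$. Letting $j\to\infty$, we find that $\mu(B(0,1))=0$.
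\end{proof}

\begin{proof}[Proof of Proposition \ref{collem}]
Choose $n$ with $1+\tfrac1\alpha+\tfrac2n\leq\beta$, and let $t_0=t_0(n)$. Set
$$
c(\beta)=t_0^{n+2}(2C_1)^{-1/\alpha},\qquad t=t_0\eps^{1/n},\qquad\delta=t^{n+2}r.
$$
Then $\delta<r$ and $C_1(\kap r/\delta)^\alpha\leq\eps/2$. Every point of $B(x_0,2r)$ lies within $\kap r$ of a point where $u_\delta>\eps$, so (\ref{point}) shows that $u_\delta\geq\eps/2\geq t^n$ on $B(x_0,2r)$. Now apply Lemma \ref{onescale}.
\end{proof}

\subsection{Consequences}
Lemma \ref{onescale} says that near a ball of positive measure there is always a point where $u_\delta$ is small or negative. Comparison with that point gives an upper bound for the potential.

\begin{lem}\label{pointwise}
For every $\eps>0$, there are constants $M=M(\eps)\geq2$ and $N=N(\eps)>0$ such that if $\mu(B(x,r))>0$, then
\begin{equation}\label{ptdelta}
|U_{Mr}(x)|\leq\frac\eps2+N\,\frac{\mu(B(x,2Mr))}{r^s},
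\end{equation}
and, provided that $x\in G$,
\begin{equation}\label{ptfull}
|U(x)|\leq\frac\eps2+N\int_{B(x,2Mr)}\frac{d\mu(y)}{|x-y|^s}.
\end{equation}
\end{lem}

\begin{proof}
We may assume that $\eps\leq1$. Put $M=2(4C_1/\eps)^{1/\alpha}$, $t=t_0(2)\sqrt\eps$, and $\delta=t^4r$. Choose $\e$ so that $u_{Mr}(x)=|U_{Mr}(x)|$. By Lemma \ref{onescale} with $n=2$, there is a point $z\in B(x,2r)$ with $u_\delta(z)<t^2\leq\eps/4$. By (\ref{point}) and (\ref{scale}),
\begin{align*}
|U_{Mr}(x)|&\leq u_\delta(z)+|U_{Mr}(x)-U_{Mr}(z)|+|U_{Mr}(z)-U_\delta(z)|\\
&\leq\frac\eps4+\frac\eps4+\frac{\mu(B(x,2Mr))}{t^{4s}r^s}.
\end{align*}
This is (\ref{ptdelta}), for any $N\geq t^{-4s}$. Let $I$ denote the integral in (\ref{ptfull}). Then $r^{-s}\mu(B(x,2Mr))\leq(2M)^sI$, while $|U(x)-U_{Mr}(x)|\leq I$ by (\ref{Udef}) and (\ref{size}). So both inequalities hold with $N=1+(2M)^st^{-4s}$.
\end{proof}

The next corollary consists of Lemma 6.4 and Corollary 6.5 of \cite{JN1}. Its second part is the non-degeneracy property.

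\begin{cor}\label{nondeg}
Let $\eps>0$, let $M$ and $N$ be as in Lemma \ref{pointwise}, and put $\tau=\eps/(2N)$.

(i) If $|U_{Mr}(x)|>\eps$, then $\mu(B(x,r))=0$ or $\mu(B(x,2Mr))\geq\tau r^s$.

(ii) If $r=\dist(x,\supp(\mu))>0$ and $|U(x)|>\eps$, then $\mu(B(x,4Mr))\geq\tau r^s$.
\end{cor}

\begin{proof}
Part (i) is immediate from (\ref{ptdelta}). For part (ii), apply (\ref{ptfull}) with the radius $2r$, and note that the integral is at most $r^{-s}\mu(B(x,4Mr))$.
\end{proof}

We can also sharpen \cite[Corollary 6.6]{JN1} slightly: the potential vanishes at every point of the support at which it is defined.

\begin{cor}\label{vanish}
We have $U=0$ on $G\cap\supp(\mu)$, and hence $m_d$-almost everywhere on $\supp(\mu)$.
\end{cor}

\begin{proof}
For $x\in G\cap\supp(\mu)$, the inequality (\ref{ptfull}) holds for all $r>0$. Let $r\to0$, and then let $\eps\to0$.
\end{proof}

\subsection{Porosity}
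Integrating (\ref{ptfull}) gives \cite[Lemma 6.7]{JN1}.

\begin{cor}\label{porous}
For every $\eps>0$, there is a constant $\lambda=\lambda(\eps)>0$ such that any ball $B=B(x_0,r)$ with $\int_B|U|\,dm_d>\eps\,m_d(B)$ contains a ball $B'$ of radius $\lambda r$ with $\mu(B')=0$.
\end{cor}

\begin{proof}
Let $M=M(\eps)$ and $0<\lambda\leq\tfrac1{4M}$. Suppose that all balls of radius $\lambda r$ contained in $B$ have positive measure. For $x\in B$, the one centred at $x+\lambda(x_0-x)$ lies in $B\cap B(x,2\lambda r)$, so $\mu(B(x,2\lambda r))>0$. Thus (\ref{ptfull}) holds with the radius $2\lambda r$ at $m_d$-almost every $x\in B$. Integrating over $B$ and using (\ref{tonelli}) and (\ref{nice}), we get
\begin{align*}
\int_B|U|\,dm_d&\leq\frac\eps2\,m_d(B)+CN(4M\lambda r)^{d-s}\mu(B(x_0,2r))\\
&\leq\Bigl[\frac\eps2+CN(M\lambda)^{d-s}\Bigr]m_d(B).
\end{align*}
This contradicts the hypothesis once $\lambda$ is so small that $CN(M\lambda)^{d-s}\leq\eps/2$.
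\end{proof}

For $\eps\leq1$, the constants $M$, $1/\tau$ and $1/\lambda$ produced by these proofs are bounded by constant multiples of powers of $1/\eps$.

\subsection{Cotlar's inequality}
The uniform bound of \cite[Lemma 7.1]{JN1}, proved there by a separate doubling argument, is also a consequence of Lemma \ref{pointwise}.

\begin{cor}
There is a constant $C$ such that $|U_\delta(x)|\leq C$ for all $x\in\R^d$ and $\delta>0$.
\end{cor}

\begin{proof}
Let $M=M(1)$ and $\rho=\dist(x,\supp(\mu))$. If $\delta>M\rho$, use (\ref{ptdelta}) with $\eps=1$ and $r=\delta/M$, together with (\ref{nice}). If $\delta\leq M\rho$, then (\ref{size}) gives
$$
|U_\delta(x)-U_{2M\rho}(x)|\leq\rho^{-s}\mu(B(x,2M\rho))\leq(2M)^s\Lambda,
$$
and the first case applies to $U_{2M\rho}(x)$.
\end{proof}

\end{document}
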